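\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathbf h}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\numberwithin{equation}{section}

\title[Rauzy fractals of cubic Pisot units]{Disks, holes and cut points in the Rauzy fractals of cubic Pisot units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be a Pisot unit with minimal polynomial $x^3-ax^2-bx-c$, where $c=\pm1$. Let $\T$ be its Rauzy fractal, or any other tile of the associated tiling of the plane.

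We prove that $\T$ is homeomorphic to a closed disk if and only if $|2b-1|\le a+2c$ or $(a,b,c)=(2,1,-1)$. This extends Loridant's theorem for $c=1$, $a\ge b\ge1$ to all cubic Pisot units. We also treat the tiles that are not disks. For $c=-1$ they are simply connected and have a cut point. For $c=1$ their fundamental group is uncountable, and they have a cut point if and only if $|2b-1|\ge a+5$ or $(a,b)\in\{(5,5),(3,4)\}$.
\end{abstract}

\maketitle

\section{Introduction}

Rauzy~\cite{Rauzy} represented the Tribonacci substitution by an exchange of domains on a compact planar set with fractal boundary. Thurston~\cite{Thurston} obtained such sets from the greedy expansions in base $\beta$, for any Pisot unit $\beta$. His tiles are planar exactly when $\beta$ is cubic. They then form a self-replicating tiling~\cite{Akiyama,ARS}, whose central tile is the \emph{Rauzy fractal} of $\beta$.

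These tiles are the bases of Markov partitions for automorphisms of the three-dimensional torus, which is one reason for studying their topology. Siegel and Thuswaldner~\cite{ST} developed algorithms that examine one tile at a time. For the whole class of cubic Pisot units, Akiyama and Gjini~\cite{AG} proved that the tiles are arcwise connected.

Here we decide, for every cubic Pisot unit and every tile, whether the tile is a disk, whether its interior is connected, whether it is simply connected and whether it has a cut point. If $\beta^3=a\beta^2+b\beta+c$, the answers depend only on $c$ and on the integer
\[\Delta=|2b-1|-a-2c,\]
except for three values of $\beta$.

The closest earlier result is due to Loridant~\cite{Loridant}: for $c=1$ and $a\ge b\ge1$, the Rauzy fractal is a disk if and only if $2b-a\le3$, as Akiyama had conjectured. The case $b=1$ goes back to Messaoudi~\cite{Mes00,Mes06}, and the necessity of the inequality to Loridant, Messaoudi, Surer and Thuswaldner~\cite{LMST}. The description of the tiles that are not disks is raised as a problem in~\cite[Section~6]{Loridant}. Outside this family, disk-likeness was proved by Luo~\cite{Luo} for the smallest Pisot number, and by Bastos and Rodrigues~\cite{BR} for $c=1$, $b=-1$ (see~\cite{BMSR} for $a=2$). Pavani~\cite{Pavani} showed that the Rauzy fractal is not a disk if $c=1$ and $2a+3b+4\le0$; we find that the exact condition for $c=1$, $b<0$ is $a+2b+2\le0$. We know of no corresponding results for families with $c=-1$. For self-affine lattice tiles with consecutive collinear digits, disk-likeness was characterized by Leung and Lau~\cite{LL}, and the existence of cut points (for positive determinant) by Akiyama, Loridant and Thuswaldner~\cite{ALT}.

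We do not parametrize the boundary. Instead we construct a plane graph that is invariant under the $\beta$-transformation. It plays the role of the contact graph used in~\cite{Loridant}, and its planarity lets us argue with the Jordan curve theorem at every scale. We show that a single mechanism, which we call a pinch, prevents a tile from being a disk, and that $\Delta$ counts the digits available to a pinch. Three ideas are borrowed. The reduction to vertices at distance two is the principle of the neighbor algorithm of Scheicher and Thuswaldner~\cite{SchT} (see~\cite{LTZ} for Rauzy fractals). Deducing disk-likeness from the pattern of neighbors goes back to Bandt and Wang~\cite{BW}. Cut points are found by splitting a tile into two halves according to an order on the digit sequences, as in~\cite{ALT}.

Section~\ref{sec:main} states the results. The plane graph is built in Section~\ref{sec:graph}, and Section~\ref{sec:ident} describes the points with several addresses. The two theorems are proved in Sections~\ref{sec:disk} and~\ref{sec:nondisk}, and Section~\ref{sec:conc} lists open questions. Some case checks are deferred to Appendix~\ref{app}.

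\section{Main results}\label{sec:main}

\subsection{Cubic Pisot units}
Let $a,b\in\ZZ$ and $c=\pm1$. The polynomial $P(x)=x^3-ax^2-bx-c$ is the minimal polynomial of a Pisot number $\beta$ if and only if $P(1)<0$ and $P(-1)<0$, that is,
\[2-a-c\le b\le a+c.\]
We assume this throughout. Put
\[X=\ZZ[\beta]\cap[0,1),\qquad d(x)=\lfloor\beta x\rfloor,\qquad \tau(x)=\beta x-d(x).\]
We call $d(x)$ the \emph{digit} of $x$. The $\tau$-preimages of $x\in X$ are the numbers $(j+x)/\beta<1$ with $j=0,1,\dots$. They lie in $X$ and are called the \emph{children} of $x$. Children of the same element are \emph{siblings}.

\subsection{Associated tiles}
Let $\Phi:\mathbb Q(\beta)\to\RR^2$ be given by the two other real embeddings, or by one complex embedding. Let $\hh$ be the linear contraction with $\Phi(\beta x)=\hh\Phi(x)$. An \emph{address} is a sequence $\xx=(x_k)_{k\ge0}$ in $X$ with $\tau(x_{k+1})=x_k$. It is an address \emph{of} the point
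\[\lim_{k\to\infty}\hh^k\Phi(x_k)=\Phi(x_0)+\sum_{k\ge1}d(x_k)\,\hh^{k-1}\Phi(1).\]
The \emph{tile} $\T(x)$ is the set of points having an address with $x_0=x$, and $\T(0)$ is the Rauzy fractal. The points having an address with $x_k=y$ form the \emph{tile of level $k$}, $\T_k(y)=\hh^k\T(y)$. Thus $\T(x)=\bigcup_{y\in\tau^{-k}(x)}\T_k(y)$.

We use the following known facts: \emph{every tile is compact and is the closure of its interior, and the tiles $\T(x)$, $x\in X$, cover the plane and have pairwise disjoint interiors.} They follow from the weak finiteness property~\cite{Akiyama}, which holds for all cubic Pisot units~\cite{ARS}.

\begin{theorem}\label{th:disk}
Let $\beta$ be a cubic Pisot unit and let $\T=\T(x)$ be any of its tiles. The following are equivalent.
\begin{itemize}
\item[(i)] $\T$ is homeomorphic to a closed disk.
\item[(ii)] The interior of $\T$ is connected.
\item[(iii)] $|2b-1|\le a+2c$, or $(a,b,c)=(2,1,-1)$.
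\end{itemize}
\end{theorem}

\begin{theorem}\label{th:nondisk}
Suppose that $\T=\T(x)$ is not homeomorphic to a closed disk.
\begin{itemize}
\item[(1)] If $c=-1$, then $\T$ is simply connected and has a cut point.
\item[(2)] If $c=1$, then $\RR^2\setminus\T$ has infinitely many components and the fundamental group of $\T$ is uncountable.
\item[(3)] If $c=1$, then $\T$ has a cut point if and only if $|2b-1|\ge a+5$ or $(a,b)\in\{(5,5),(3,4)\}$.
\end{itemize}
\end{theorem}

For $c=1$ and $a\ge b\ge1$, the tile $\T(0)$ is linearly equivalent to the Rauzy fractal $\T_{a,b}$ of the substitution $1\mapsto1^a2$, $2\mapsto1^b3$, $3\mapsto1$ studied in~\cite{Loridant} (see~\cite{BS}). So $\T_{a,b}$ has an uncountable fundamental group whenever $2b-a\ge4$, and it has a cut point if and only if $2b-a\ge6$ or $a=b=5$.

\section{A plane graph for the tiling}\label{sec:graph}

\subsection{Positions and carries}
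Put
\[\rho=1/\beta,\quad r=c\rho,\quad s=\beta-a,\quad \sigma=|s|,\quad \eta=-\operatorname{sgn}s,\quad \theta=1-\sigma+r .\]
Then $\beta s=b+r$ and $P(x)=(x-\beta)(x^2+sx+r)$. The quadratic factor is positive at $\pm1$, so $\theta>0$. We distinguish four \emph{types}:
\[\text{II: } b=-c;\qquad \text{III: } (b,c)=(0,1);\qquad \text{IV: } (b,c)=(a+1,1);\qquad \text{I: all other cases.}\]
From $\beta s=b+r$ and $\theta>0$ one reads off the following. In types I--III we have $\sigma<1$, so $\lfloor\beta\rfloor=a$ if $\eta=-1$ and $\lfloor\beta\rfloor=a-1$ if $\eta=1$. In type I we have $\sigma>\rho$ unless $b=0$. In type II, $\sigma=\rho-\rho^2$ and $\eta=c$. In type III, $s=\rho^2$.

In types I and IV put $g=a-|b|+c-\eta$. A direct computation gives
\begin{equation}\label{eq:g}
\Delta=a-\eta-2g,\qquad \beta\theta=g+\eta\theta,\qquad \beta(1-\theta)=g+\Delta-\eta r .
\end{equation}
Hence $g\ge1$, and $\theta>\rho$ unless $g=1$ and $\eta=-1$. In particular $\theta>\rho$ in type I with $c=1$. In type IV we have $g=1$ and $\eta=-1$, and $t=s-1=\rho-\theta$ satisfies $\beta t=\theta$.

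In types II and III we have $\Delta\le0$, except for $(a,b,c)=(2,1,-1)$. So condition (iii) of Theorem~\ref{th:disk} fails exactly when \emph{$\beta$ is of type I or IV and $\Delta\ge1$}. We then say that $\beta$ is \emph{pinched}.

Every element of $\ZZ[\beta]$ is uniquely of the form $l-m\sigma+nr$ with $l,m,n\in\ZZ$. We call $(m,n)$ its \emph{position}. This identifies $X$ with $\ZZ^2$; up to a sign, these are the coordinates of shift radix systems~\cite{BSSST}. The position of $\theta$ is $(1,1)$.

The vector $\Lambda(x)=\Phi(x)-x\Phi(1)$ is an invertible linear function of the position of $x$, and $\T(x)$ lies within a fixed distance $R$ of $\Lambda(x)$. So the tiling is locally finite, and the interior of a tile is the complement of the union of the other tiles. To \emph{draw at level $k$} means to place each $y\in X$ at $\hh^k\Lambda(y)$. The distance from this point to any point of $\T_k(y)$ tends to $0$ as $k\to\infty$, uniformly in $y$.

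We have $\beta(l-m\sigma+nr)=al-|b|m+cn+\eta(-l\sigma+mr)$. Therefore, for any two addresses $\xx,\yy$, there are unique integers $(e_k)_{k\ge-1}$, the \emph{carries} of $(\xx,\yy)$, such that
\begin{align}
\eta^k(y_k-x_k)&=e_{k-1}-\sigma e_k+re_{k+1}&&(k\ge0),\label{eq:A}\\
\eta^k\big(d(y_k)-d(x_k)\big)&=-\eta e_{k-2}+ae_{k-1}-|b|e_k+ce_{k+1}&&(k\ge1).\label{eq:B}
\end{align}
The modulus of \eqref{eq:A} is less than $1$, and that of \eqref{eq:B} is at most $\lfloor\beta\rfloor$. The carries of $(\xx,\zz)$ and $(\zz,\yy)$ add up to those of $(\xx,\yy)$.

\begin{lemma}\label{lem:bounded}
Two addresses belong to the same point if and only if their carries are bounded. Every point has finitely many addresses.
\end{lemma}
\begin{proof}
The point with address $\xx$ is $\lim\hh^k\Lambda(x_k)$, so bounded carries give the same point. If the points agree, then $\T(x_k)$ meets $\T(y_k)$, so $\|\Lambda(x_k)-\Lambda(y_k)\|\le2R$ for all $k$. This also bounds the number of addresses, since distinct addresses differ at all large levels.
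\end{proof}

\subsection{The graph $K$}
Write $x\oplus\gamma$ for the fractional part of $x+\gamma$, and $[x;\gamma]$ for the pair $\{x,x\oplus\gamma\}$.

\begin{definition}
The graph $K$ has vertex set $X$ and the following edges.
\begin{itemize}
\item Type I: $[x;\rho]$, $[x;s]$ and $[x;\theta]$ for all $x$.
\item Type II: $[x;\rho]$ and $[x;s]$ for all $x$, and $[x;s+\rho]$ for $x<1-\rho$.
\item Type III: as in type II, and also $[x;s-\rho]$ for $x<\rho$.
\item Type IV: $[x;\theta]$ for all $x$, $[x;\rho]$ for $x<1-\theta$, and $[x;t]$ for $x<\theta$.
\end{itemize}
Edges are drawn as straight segments. A subset of $X$ is \emph{connected} if it induces a connected subgraph.
\end{definition}

\begin{lemma}\label{lem:K}\leavevmode
\begin{itemize}
\item[(1)] $K$ is a plane graph. Its faces are convex polygons carrying at most five vertices.
\item[(2)] $\tau$ maps each edge to an edge or a vertex, and every edge is the image of an edge (a \emph{lift}). The children of a vertex form a path.
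\item[(3)] The sets $X\setminus\{x\}$ are connected. If $F$ is connected, so is $\tau^{-k}F$. Tiles of adjacent vertices meet, and every tile is a locally connected continuum.
\end{itemize}
\end{lemma}
\begin{proof}
(1) In type I, $K$ is the triangular lattice with directions $(1,0),(0,1),(1,1)$. In types II and III it is the square grid with some diagonals. The square $x,\,x\oplus\rho,\,x\oplus s,\,x\oplus(s+\rho)$ receives one diagonal if $x<1-\rho$. In type III it receives the other one if $x\ge1-\rho$.

In type IV, $K$ contains all the lines $n-m=\text{const}$. Every vertex $y$ has exactly one edge to the preceding line. It ends at $y-t$ if $y\in[t,\rho)$, and at $y\oplus(-\rho)$ otherwise. As $\rho-t=\theta$, the lower ends for $y$ and $y\oplus\theta$ differ by $0$, $\theta$ or $2\theta$ modulo $1$. So the faces are triangles, parallelograms, and trapezoids carrying five vertices.

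(2) If $x,x+\delta\in X$, then $\tau\{x,x+\delta\}=[\tau x;\beta\delta]$. Moreover $\tau$ maps $X\cap[0,\ell)$ onto $X\cap[0,\beta\ell)$. This gives Table~\ref{tab}. It lists all edges except the diagonals $[x;s+\rho]$, $x<1-\rho$, of types II and III, and these have the same images as the edges $[x+\rho;s]$. All images are edges or vertices.

Every edge occurs as an image. In type I use $\beta\sigma,\beta\theta>1$ if $c=1$, and $\beta(1-\sigma),\beta(1-\theta)>1$ if $c=-1$. In type II use $\beta(1-\sigma)>1$, and in type III use $\beta(1-\sigma)>1-\rho$. In type IV use $\beta\theta=1-\theta$ and $\beta(1-\theta)>\theta$. Consecutive siblings differ by $\rho$ and are adjacent.

(3) A path through $x$ can be diverted along the faces at $x$. The claim on $\tau^{-k}F$ follows from (2). Lifting an edge repeatedly gives two addresses of one point, by Lemma~\ref{lem:bounded}. The connected graphs on $\tau^{-k}(x)$, drawn at level $k$, converge to $\T(x)$ in the Hausdorff metric, so $\T(x)$ is a continuum. Being a finite union of arbitrarily small continua, it is locally connected.
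\end{proof}

\begin{table}[ht]\small
\begin{tabular}{|c|c|c||c|c|}
\hline
Type & $\delta$ & Range of $x$ & Image & Range of $y\in X$\\\hline
all & $\rho$ & $x<1-\rho$ & a vertex & \\
I--III & $1-\rho$ & $x<\rho$ & $[y;s]$ & all\\
I--III & $\sigma$ & $x<1-\sigma$ & $[y;-\eta r]$ & $y<\beta(1-\sigma)$\\
I & $1-\sigma$ & $x<\sigma$ & $[y;\eta\theta]$ & $y<\beta\sigma$\\
I, IV & $\theta$ & $x<1-\theta$ & $[y;\eta\theta]$ & $y<\beta(1-\theta)$\\
I, IV & $1-\theta$ & $x<\theta$ & $[y;-\eta r]$ & $y<\beta\theta$\\
II & $1-\sigma$ & $x<\sigma$ & $[y;s+\rho]$ & $y<1-\rho$\\
III & $1-\sigma$ & $x<\sigma$ & $[y;s-\rho]$ & $y<\rho$\\
III & $\rho-\sigma$ & $x<\sigma$ & $[y;-\rho]$ & $y<\rho$\\
III & $1+\sigma-\rho$ & $x<\rho-\sigma$ & $[y;s+\rho]$ & $y<1-\rho$\\
IV & $1-\rho$ & $x<t$ & $[y;t]$ & $y<\theta$\\
IV & $t$ & $x<\theta$ & $[y;\theta]$ & $y<1-\theta$\\\hline
\end{tabular}
\medskip
\caption{The edges $\{x,x+\delta\}$ of $K$ and their images under $\tau$.}\label{tab}
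\end{table}

\section{Points with several addresses}\label{sec:ident}

In types I and IV let $J=[\theta,1-\theta)$, which may be empty. By \eqref{eq:g}, for $v\in X$ and $i\in\ZZ$,
\begin{equation}\label{eq:J}
(g+i+v)/\beta\in J\iff \eta\theta\le i+v<\Delta-\eta r .
\end{equation}

\begin{definition}
In types I and IV, a \emph{pinch} is an address $\vv$ with $v_k\in J$ for all large $k$. Its \emph{companions} are the addresses $\vv^\pm$ given by $v_k^\pm=v_k\pm\eta^k\theta$ for large $k$.
\end{definition}

The companions are addresses because $\beta\theta\equiv\eta\theta\pmod 1$. They belong to the same point as $\vv$, and for large $k$ the path $v_k^-,v_k,v_k^+$ is straight.

\begin{lemma}\label{lem:pinch}\leavevmode
\begin{itemize}
\item[(1)] If $\vv$ is a pinch, then $g\le d(v_k)\le g+\Delta-1$ for large $k$. In particular $\beta$ is pinched. If $c=1$, then also $v_k\pm\rho\in X$ for large $k$.
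\item[(2)] If $\beta$ is pinched, then $\beta>\max(3,2g)$ and $\theta<1/2$. Every $v\in X\cap J$ has a child with digit $g$, and this child lies in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For large $k$ the digit of $v_k-\theta$ is $d(v_k)-g$. So $d(v_k)\ge g$ and $v_k\ge\rho$. Now \eqref{eq:J} with $v=v_{k-1}\ge\rho$ gives the upper bound. In type I with $c=1$ we have $v_k+\rho<v_k+\theta<1$. In type IV we have $d(v_k)\le a-1$ and $\beta>a+1$, so again $v_k+\rho<1$.

(2) We have $\beta=2g+\Delta+\eta+s$, where $\eta+s>0$ if $\eta=1$ and $s>0$ if $\eta=-1$. This gives $\beta>2g$ and $\theta=g/(\beta-\eta)<1/2$. It also gives $\beta>3$, except possibly when $g=\Delta=1$ and $\eta=-1$. In that case $(a,b)=(2,2+c)$, so $c=1$ since type II is excluded; then $s>1$ and $\beta>3$. By \eqref{eq:J}, the last claim follows from $1-\theta\le\Delta-\eta r$. This is clear if $\Delta\ge2$ or $\theta>\rho$. Otherwise we are in the case just discussed, where $\eta r<0$.
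\end{proof}

\begin{proposition}\label{prop:ident}
Suppose that $c=1$ or that $\beta$ is not pinched. Let $\xx,\yy$ be addresses of the same point. Then one of the following holds.
\begin{itemize}
\item[(a)] For all large $k$, the vertices $x_k$ and $y_k$ lie on a common face of $K$.
\item[(b)] $\beta$ is pinched and, after exchanging $\xx$ and $\yy$ if necessary, there is $M\ge2$ with $y_k=x_k+M\eta^k\theta$ for all large $k$. The intermediate addresses $(x_k+i\eta^k\theta)$, $0<i<M$, are pinches.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:bounded} and~\ref{lem:K}, the distance from $x_k$ to $y_k$ in $K$ is bounded and nondecreasing in $k$. So it equals a constant $M$ for large $k$, and we may assume $M\ge2$. For large $k$, the map $\tau$ sends the finitely many geodesics from $x_{k+1}$ to $y_{k+1}$ to geodesics from $x_k$ to $y_k$. By K\"onig's lemma there are addresses $\xx=\zz^0,\dots,\zz^M=\yy$ that form a geodesic at every large level. We treat type I here and the other types in Appendix~\ref{app}.

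Let $\uu,\vv,\ww$ be three consecutive $\zz^i$, and let $(e_k)$ be the carries of $(\uu,\ww)$. For large $k$,
\[\pm(e_k,e_{k+1})\in\{(2,0),(2,1),(2,2),(1,2),(0,2),(1,-1)\}.\]
Passing from $k$ to $k-1$ replaces $(m,n)$ by $(l,m)$ with $|l-\sigma m+rn|<1$. Up to sign, the transitions other than $(2,n)\to(l,2)$, and the conditions they require, are
\[\begin{array}{ll@{\qquad}ll}
(0,2)\to(\pm2,0):&2\rho>1,\\
(1,2)\to(-1,1):&\sigma<2r, &(1,2)\to(2,1):&\sigma-2r>1,\\
(1,-1)\to(2,1):&\sigma+r>1, &(1,-1)\to(-1,1):&\sigma+r<0.
\end{array}\]
The two transitions on the right do not occur for large $k$. The first requires $c=-1$ and $\theta<\rho$, hence $\Delta=a-1\ge1$, contrary to the hypothesis. The second requires $(b,c)=(0,-1)$. It must then repeat, and the carries $-1,1,-1,1$ give the value $a>\lfloor\beta\rfloor$ in \eqref{eq:B}.

We claim that $\pm(0,2)$ and $\pm(1,2)$ do not occur for large $k$. The pair $(0,2)$ requires $\beta<2$, that is, $(a,b,c)=(1,1,1)$. The pair $(1,2)$ must continue with $(-1,1)$ and $(-2,-1)$, which requires $1-r<\sigma<2r$. Then $c=1$, $\beta<3$ and $b\in\{1,-2\}$. As $(a,b)=(2,1)$ has $\sigma+r=1-\rho^3$, two cases remain.
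\begin{itemize}
\item $(a,b,c)=(1,1,1)$. The carries $-2,-1,1,2$ give $-2$ in \eqref{eq:B}, which excludes $(1,2)$. Then $(0,2)$ forces the carries $-2,-2,0,2$, which also give $-2$.
\item $(a,b,c)=(3,-2,1)$, where $\beta=2.324\dots$ and $2\sigma-r<1$. Here $(1,2)$ forces the carries $1,-1,-2,-1,1,2$. By \eqref{eq:B}, some $u_j$ has digit $2$ while $\tau u_j$ has digit at least $1$. This is impossible, because $\beta-2<\rho$.
\end{itemize}
This proves the claim. The pairs $\pm(2,0)$, $\pm(1,-1)$ and then $\pm(2,1)$ have no possible predecessor left. So $(e_k)$ is eventually constant, equal to $\pm2$. Hence $v_k$ is the midpoint of $u_k$ and $w_k$, and $v_k-u_k=w_k-v_k=\pm\eta^k\theta$ with a fixed sign. Thus $\vv$ is a pinch, and (b) follows from Lemma~\ref{lem:pinch}.
\end{proof}

\begin{lemma}\label{lem:slope}
Let $\beta$ be pinched, and let $(e_k)$ be the carries of two addresses of the same point.
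\begin{itemize}
\item[(1)] If $c=-1$, then $|e_{k+1}-e_k|\le1$ for infinitely many $k$.
\item[(2)] If $c=1$, then $|e_{k+1}-e_k|\le1$ and $|e_k|\le\lfloor\beta\rfloor/g$ for all $k\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Here $b\ne0$, so $\sigma>\rho$. Suppose the claim fails, and let $M=\limsup|e_k|\ge1$. Up to sign there is a large $k$ with $e_{k-1}=M$, $e_k\le M-2$ and $e_{k+1}\le M$. Then \eqref{eq:A} is at least $M\theta+2\sigma\ge1+\sigma-\rho>1$, a contradiction.

(2) Take $M$ from Proposition~\ref{prop:ident} in case (b), and $M=2$ in case (a). Then $M\theta<1$ and $Mg\le\lfloor\beta\rfloor$: in case (b) these are $|y_k-x_k|$ and $|d(y_k)-d(x_k)|$, and in case (a) Lemma~\ref{lem:pinch} applies. In particular $M\rho<1$. By the description of the faces, for large $k$ the pair $\pm(e_k,e_{k+1})$ is one of
\[(0,0),\quad(1,0),\quad(2,1),\quad(j,j),\quad(j-1,j)\qquad(1\le j\le M).\]
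For the last four, $\sigma m-\rho n$ lies in the open intervals $(0,2)$, $(1,2)$, $(j-1,j)$ and $(j-2,j-1)$ respectively. So the list is stable, up to sign, under the transitions $(m,n)\to(l,m)$, and it applies to all $k\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{th:disk}}\label{sec:disk}

Clearly (i) implies (ii). We first show that (ii) fails when $\beta$ is pinched, and then that (iii) implies (i).

For an address $\vv$ of a point $p$, and $\kappa=\pm1$, put
\[S_k^\kappa=X\cap\{v_k+\kappa(c\eta)^ki\rho\;;\;i\ge1\},\qquad W_n^\kappa=\bigcup_{k>n}\ \bigcup_{y\in S_k^\kappa}\T_k(y).\]
The sets $S_k^\pm$ consist of the siblings on the two sides of $v_k$. An address $\xx$ with $x_k\in S_k^\kappa$ is said to \emph{leave $\vv$ at level $k$ on side $\kappa$}. The two sets $W_n^\pm\cup\{p\}$ are compact and their union is $\T_n(v_n)$. Hence
\begin{equation}\label{eq:cut}
\text{if $W_0^+$ and $W_0^-$ are nonempty and disjoint, then $p$ is a cut point of $\T(v_0)$.}
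\end{equation}

\begin{proposition}\label{prop:cutneg}
If $\beta$ is pinched and $c=-1$, then every tile $\T(x)$ has a cut point.
\end{proposition}
\begin{proof}
Let $v_0=x$. Let $v_1$ be its smallest child if $\eta=-1$ and its largest child if $\eta=1$, and continue with the digit $g$. By \eqref{eq:J} and Lemma~\ref{lem:pinch}, $v_k\in J$ for $k\ge2$. Both $W_0^\pm$ are nonempty, because $1\le g<\beta-2$.

Let $\xx$ leave $\vv$ at level $m\ge1$ on side $\kappa$, and let $(e_k)$ be the carries of $(\vv,\xx)$. Then $e_m=0$ and $\kappa(-1)^{m+1}e_{m+1}\ge1$. For $k\ge2$ we have
\[|e_{k-1}-\sigma e_k-\rho e_{k+1}|=|x_k-v_k|<1-\theta=\sigma+\rho<1 .\]
So $e_{k-1}\le0<e_k$ implies $e_{k+1}\le0$, and $e_k\le0<e_{k-1}$ implies $e_{k+1}>0$. The same holds for $(-e_k)$. By induction, $\kappa(-1)^k(e_k-e_{k+1})\ge1$ for all $k\ge m$.

The carries of two addresses that leave on opposite sides therefore satisfy $|e_{k+1}-e_k|\ge2$ for all large $k$. By Lemma~\ref{lem:slope} these addresses belong to different points, and \eqref{eq:cut} applies.
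\end{proof}

Now let $c=1$ and let $\vv$ be a pinch. For large $k$ the sets $S_k^\pm$ are nonempty paths, and
\begin{equation}\label{eq:sides}
\text{some vertex of $S_{k+1}^\kappa$ is adjacent to a child of a vertex of $S_k^\kappa$.}
\end{equation}
Indeed, by Table~\ref{tab} the edge $\{v_k,v_k+\kappa\eta^k\rho\}$ has a lift $\{y,\,y+\mu(\theta-1)\}$, where $\tau y=v_k$ and $\mu=\kappa\eta^{k+1}$. If $\mu=1$, then $y\ge1-\theta>v_{k+1}$. If $\mu=-1$, then $y<\theta\le v_{k+1}$. In both cases $y\in S_{k+1}^\kappa$.

\begin{lemma}\label{lem:sep}
Let $c=1$, let $F\subset X$ be connected, and put $C=\bigcup_{x\in F}\T(x)$. Let $\vv$ be a pinch with $v_0\notin F$ and $v_0^+,v_0^-\in F$. If $n$ is large and $q^\pm$ is an interior point of $\T_n(v_n\pm\eta^n\rho)$, then $C$ separates $q^+$ from $q^-$.
\end{lemma}
\begin{proof}
For $k\ge n$, close up the path $v_k^-,v_k,v_k^+$ by a simple path in $\tau^{-k}F$. Drawn at level $k$, this is a Jordan curve $Z_k$. It separates $v_k+\rho$ from $v_k-\rho$, since the segment between them crosses it exactly once.

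Let $\Sigma_k^\kappa$ be the set of descendants at level $k$ of $S_n^\kappa,\dots,S_k^\kappa$. It is connected by \eqref{eq:sides}, and it misses $Z_k$. So $Z_k$ separates $\Sigma_k^+$ from $\Sigma_k^-$. The points $q^\pm$ lie outside the closed set $C$ and are limits of vertices of $\Sigma_k^\pm$, while $\sup_{z\in Z_k}\operatorname{dist}(z,C)\to0$. Thus $Z_k$ separates $q^+$ from $q^-$ for large $k$. A path from $q^+$ to $q^-$ avoiding $C$ would avoid $Z_k$ for large $k$, so there is no such path.
\end{proof}

When $\beta$ is pinched and $c=\eta=1$, we use the following construction. Given any $v_n\in X$, let $v_{n+1}$ be its largest child, let $v_{n+2}=(g+\Delta-1+v_{n+1})/\beta$, and continue with the digit $g$. Then $v_{n+1}\ge1-\rho$. By \eqref{eq:g} and $g+\Delta<\beta-1$, we get $v_{n+2}\in[1-\theta,1-\rho)$. So $v_k\in J$ for $k\ge n+3$, by \eqref{eq:J}. The companions differ from $\vv$ by $-\theta$ and $\theta-1$ at level $n+2$, and by $-\theta$ and $\rho-1$ at level $n+1$. Hence
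\begin{equation}\label{eq:star}
v_n^-=v_n\oplus(-\theta),\qquad v_n^+=v_n\oplus(\rho-\theta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:disk}, \textup{(ii)}$\Rightarrow$\textup{(iii)}]
Let $\beta$ be pinched. If $c=-1$, then $\T(x)$ has a cut point, so its dense interior is disconnected. If $c=1$, there is a pinch with $v_0=x$ and $v_0^\pm\ne x$. For $\eta=1$ use \eqref{eq:star} with $n=0$. For $\eta=-1$ give $v_k$ the digit $g$ for all $k\ge1$; then $v_k\in J$ for $k\ge1$ and $v_0^\pm=x\oplus(\pm\theta)$. By Lemma~\ref{lem:sep} with $F=X\setminus\{x\}$, the interior of $\T(x)$ is disconnected.
\end{proof}

For the remaining implication we need a counterpart of Lemma~\ref{lem:sep}.

\begin{lemma}\label{lem:nonsep}
Let $F\subset X$ be finite and put $C=\bigcup_{x\in F}\T(x)$. Suppose that, for any two addresses $\xx,\yy$ of one point with $x_0,y_0\in F$, and for all large $k$, the vertices $x_k,y_k$ lie on a common face or are joined in $\tau^{-k}F$ by a path of length bounded independently of $k$. Let $q,q'\notin C$ have addresses starting in one connected set $F'\subset X\setminus F$. Then $C$ does not separate $q$ from $q'$.
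\end{lemma}
\begin{proof}
Suppose it does. We may assume that the component $U$ of $q$ in $\RR^2\setminus C$ is bounded. Let $10\varepsilon=\operatorname{dist}(\{q,q'\},C)$, and fix $n$ so that the tiles of level $n$ have diameter less than $\varepsilon$.

Consider the boundary of the union of those squares of a fine grid that lie in $U$. It contains a closed curve, as close to $C$ as we wish, with different winding numbers around $q$ and $q'$. Moving its vertices to nearby points of $C$, we obtain a closed polygon with the same winding numbers and with vertices $p_i\in\T_n(z_i)$, $z_i\in\tau^{-n}F$. If the grid is fine enough, then $\T_n(z_i)$ meets $\T_n(z_{i+1})$ for each $i$, because $\tau^{-n}F$ is finite.

For each $i$ choose two addresses of a common point, one through $z_i$ and one through $z_{i+1}$. For large $k$, join their $k$-th terms by an arc through a face or by a path as in the hypothesis. Join the two chosen descendants of each $z_i$ by a path in $\tau^{-(k-n)}(z_i)$. Drawn at level $k$, this gives a closed curve $Z$, which for large $k$ can be parametrized within $3\varepsilon$ of the polygon. So $Z$ has different winding numbers around the $k$-th terms of the addresses of $q$ and $q'$. But these terms are joined by a path in $\tau^{-k}F'$, and this path misses $Z$ because $K$ is plane. This is a contradiction.
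\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disk}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
As $\beta$ is not pinched, case (a) of Proposition~\ref{prop:ident} always holds, and Lemma~\ref{lem:nonsep} applies to every finite $F$. Taking $F=\{x\}$ shows that $\RR^2\setminus\T(x)$ is connected. Next let $F$ be the set of $y\ne x$ whose tiles meet $\T(x)$, and let $F'=\{x\}$. Then $C\cap\T(x)=\partial\T(x)$, so the interior of $\T(x)$ is connected. Hence $\T(x)$ has no cut point.

Each complementary component of a nondegenerate locally connected plane continuum without cut points is bounded by a simple closed curve~\cite[\S61.II]{Kuratowski}. By the Sch\"onflies theorem, $\T(x)$ is a closed disk.
\end{proof}

\section{Proof of Theorem~\ref{th:nondisk}}\label{sec:nondisk}

Throughout this section $\beta$ is pinched.

\begin{proof}[Proof of Theorem~\ref{th:nondisk}(1)]
The cut point is given by Proposition~\ref{prop:cutneg}. We check the hypothesis of Lemma~\ref{lem:nonsep} for $F=\{x\}$. As $r<0$, \eqref{eq:A} shows that any carries satisfy
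\begin{equation}\label{eq:mono}
e_k,e_{k+1}\ge0\ \Longrightarrow\ e_{k-1}\ge0 .
\end{equation}
Let $\xx,\yy$ be addresses of one point with $x_0=y_0=x$. By Lemma~\ref{lem:slope}, their carries satisfy $e_ke_{k+1}\ge0$ infinitely often. By \eqref{eq:mono}, after exchanging $\xx$ and $\yy$ if necessary, all $e_k$ are nonnegative.

Fix $k$, and let $\zz$ be an address such that the position of $z_k$ lies in the axis-parallel rectangle spanned by the positions of $x_k$ and $y_k$. The carries of $(\xx,\zz)$ and of $(\zz,\yy)$ are nonnegative at the indices $k,k+1$, hence at all smaller indices. Their sum vanishes at the indices $-1,0,1$, so $z_0=x$. Thus $x_k$ and $y_k$ are joined in $\tau^{-k}(x)$ by a path of the bounded length $e_k+e_{k+1}$.

By Lemma~\ref{lem:nonsep}, $\T(x)$ does not separate the plane. A locally connected plane continuum with this property is an absolute retract~\cite[Chapter~V]{Borsuk}, and so it is simply connected.
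\end{proof}

From now on $c=1$.

\begin{proof}[Proof of Theorem~\ref{th:nondisk}(2)]
For each $n\ge2$ we construct a pinch with $v_0\ne x$ and $v_0^+=v_0^-=x$.

Let $\eta=1$. Put $y=x/\beta^n$ and $v_n=y+\theta$, so that $v_0=x\oplus\theta$. Continue as in \eqref{eq:star}. Then $v_n^-=y$ and $v_n^+=y+\rho$ are siblings that descend from $x$.

Let $\eta=-1$. Let $y\in J$ be obtained from $x$ by taking $n-1$ times the child with digit $g$. Put $v_{n-1}=y+\theta$, so that $v_0=x\oplus(\pm\theta)$. Let $v_n=v_{n-1}/\beta$, let $v_{n+1}$ be its largest child, let $v_{n+2}=v_{n+1}/\beta$, and continue with the digit $g$. Then $v_{n+2}<\theta$. In type I this follows from $\rho<\theta$. In type IV we have $v_n\in[t,\rho)$, so $v_{n+1}=(a+v_n)/\beta<1-\theta=\beta\theta$. The companions differ from $\vv$ by $\theta$ and $1-\theta$ at level $n+2$, by $-\theta$ and $\rho-1$ at level $n+1$, and by $\theta$ and $\theta-\rho$ at level $n$. So at level $n$ they are both children of $y$.

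In both cases $n+2$ is the last index $k$ with $v_k\notin J$, so these pinches are distinct. Take $N$ of them, and apply Lemma~\ref{lem:sep} with $F=\{x\}$ at a level $m$ so large that their terms $v_{m-1}$ are distinct. Each pinch yields a pair of components of $\RR^2\setminus\T(x)$, namely those of $q^+$ and $q^-$. Suppose that two pinches $\vv,\vv'$ yield the same pair. Then for large $k$ the curve $Z_k$ of $\vv$ separates two interior points of $\T_{m-1}(v'_{m-1})$. This is impossible, because the descendants of $v'_{m-1}$ at level $k$ form a connected set disjoint from $Z_k$. So we obtain $N$ distinct pairs for every $N$, and there are infinitely many components.

By Alexander duality, $\check H^1(\T(x);\ZZ)$ has infinite rank. For a locally connected continuum this group embeds in $\operatorname{Hom}(\pi_1,\ZZ)$, so $\pi_1(\T(x))$ is not finitely generated. As $\T(x)$ is compact, it therefore has no universal covering. A connected, locally path connected planar set with countable fundamental group has a universal covering~\cite[Theorem~3.1]{CL}. So $\pi_1(\T(x))$ is uncountable.
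\end{proof}

The inequality in part (3) reads $\Delta\ge3$. The pairs $(5,5)$ and $(3,4)$ are the cases $\eta=-1$, $\Delta=2$ with $g=2$ and $g=1$ respectively.

\begin{proof}[Proof of Theorem~\ref{th:nondisk}(3), existence of a cut point]
Let $v_0=x$. If $\Delta\ge3$, give $v_k$ the digit $g+1$ for all $k\ge1$. By \eqref{eq:g} we have $v_1\in J$ and
\[\theta+\rho\le v_k<1-\theta-\rho\qquad(k\ge2).\]
In the two exceptional cases let $v_1=x/\beta$ and continue with the digit $g$. Then
\[\theta\le v_k<g/(\beta-1)<1-\theta-\rho\qquad(k\ge2).\]
The sets $W_0^\pm$ are nonempty, so by \eqref{eq:cut} it suffices to show that they are disjoint.

Suppose that $\xx,\yy$ are addresses of one point, that $\xx$ leaves $\vv$ at level $k\ge1$ on side $\kappa$, and that $\yy$ leaves at a level $\ge k$ on side $-\kappa$. Let $(f_j)$ be $\kappa$ times the carries of $(\yy,\xx)$. Then $f_{k-1}=f_k=0$ and $f_{k+1}\ge1$. Lemma~\ref{lem:slope} gives $f_{k+1}=1$, so $y_k=v_k$, and it gives $f_{k+2}\le2$. With $\mu=\kappa\eta^{k+1}$, \eqref{eq:A} reads
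\[\mu(x_{k+1}-y_{k+1})=\theta-1+(f_{k+2}-1)\rho .\]
If $\mu=1$, then $y_{k+1}\ge1-\theta-\rho>v_{k+1}$. So $\yy$ leaves on side $\kappa$, a contradiction. If $\mu=-1$, then $y_{k+1}<\theta+(f_{k+2}-1)\rho\le\theta+\rho$, which for $\Delta\ge3$ gives the same contradiction.

In the exceptional cases one possibility is left: $\mu=-1$, $y_{k+1}=v_{k+1}$ and $f_{k+2}=2$. Then $\kappa\eta^{k+2}=1$, and \eqref{eq:A} gives
\[y_{k+2}\ge1-2\theta-(f_{k+3}-2)\rho .\]
By Lemma~\ref{lem:slope}, $f_{k+3}\le2$ for $(5,5)$, where $\beta>5.87$, and $f_{k+3}\le3$ for $(3,4)$, where $\beta>4$. We have $\theta=g/(\beta+1)$, and respectively
\[\frac2{\beta-1}+\frac4{\beta+1}<1,\qquad \frac1{\beta-1}+\frac2{\beta+1}+\frac1\beta<1 .\]
Hence $y_{k+2}>g/(\beta-1)>v_{k+2}$, and again $\yy$ leaves on side $\kappa$.
\end{proof}

For the converse we show that every cut point comes from a pinch.

\begin{lemma}\label{lem:cutpinch}
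If $p$ is a cut point of $\T(x)$, then $p$ has an address $\vv$ that is a pinch and satisfies $W_n^+\cap W_n^-=\emptyset$ for large $n$.
\end{lemma}
\begin{proof}
By Table~\ref{tab}, every edge has an iterated lift of the form $[y;\eta\theta]$, and such an edge has at least two lifts. In type I there is one with $\delta=\theta$ and one with $\delta=1-\sigma$. In type IV there are two with $\delta=\theta$, because $\beta(1-\theta)>2$. By Lemma~\ref{lem:bounded}, the tiles of adjacent vertices therefore share infinitely many points.

Write $\T(x)\setminus\{p\}=A\sqcup B$ with $A,B$ nonempty and relatively open. Call $y\in\tau^{-k}(x)$ \emph{split} if $\T_k(y)$ meets both $A$ and $B$. By the previous paragraph, a split vertex has a split child. So there is an address $\vv$ with $v_0=x$ all of whose terms are split. Tiles are connected, so $\vv$ is an address of $p$. Let $n$ be so large that no other address of $p$ passes through $v_n$, and put $V_k=\tau^{-(k-n)}(v_n)$. The tile of each vertex of $V_k\setminus\{v_k\}$ lies in $A$ or in $B$, and we color the vertex accordingly. Adjacent vertices have the same color.

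Suppose that $\vv$ is not a pinch. Choose $q\in A$ and $q'\in B$ in $\T_n(v_n)$, and an open disk $D\ni p$ whose closure misses them. Choose $j\ge n$ so that all tiles of level $j$ containing $p$ lie in $D$. For large $k$, let $\Pi$ be a simple path in $V_k$ between two vertices whose tiles contain $q$ and $q'$. It passes through $v_k$, between two neighbors of different colors.

The two edges of $\Pi$ at $v_k$ divide the faces around $v_k$ into two fans. The outer rim of each fan joins these two neighbors and avoids $v_k$, so it contains a vertex outside $V_k$. Call these vertices $u$ and $w$. Join $u$ to $v_k$ and $v_k$ to $w$ through faces of the respective fans. This curve crosses $\Pi$ at $v_k$ and meets it nowhere else.

For large $k$, the tiles of the ancestors of $u$ and $w$ at level $j$ contain $p$, by local finiteness. So these ancestors lie on addresses $\uu,\ww\ne\vv$ of $p$. Join $u$ to $u_k$ among the descendants of $u_j$, and $w$ to $w_k$ among those of $w_j$. As $p$ has finitely many addresses, we may take $k$ so large that Proposition~\ref{prop:ident} applies to all pairs of them. It joins $u_k$ to $w_k$ through a face, or by a straight path whose inner vertices lie on pinches that are addresses of $p$. These pinches differ from $\vv$, so none of the added pieces meets $V_k$.

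We have built a closed curve that crosses $\Pi$ exactly once. Drawn at a large level $k$, it lies in $D$, whereas both ends of $\Pi$ lie outside $D$. This is impossible, so $\vv$ is a pinch.

For large $n$, the sets $W_n^\pm$ are connected by \eqref{eq:sides}, and their union is $\T_n(v_n)\setminus\{p\}$. This set meets both $A$ and $B$, so $W_n^+$ and $W_n^-$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nondisk}(3), absence of cut points]
Let $\Delta\in\{1,2\}$ and $(a,b)\ne(5,5),(3,4)$. Let $\vv$ be a pinch and let $k$ be large. By Lemma~\ref{lem:cutpinch}, it suffices to find a pinch $\zz$ whose companions leave $\vv$ on opposite sides, at levels $\ge k$.

Put $\mu=1$ if $d(v_{k+1})=g+\Delta-1$. Otherwise $\Delta=2$ and $d(v_{k+1})=g$, and we put $\mu=-1$. Since $\rho\le v_k<1-\theta$, \eqref{eq:g} gives
\begin{equation}\label{eq:mu}
v_{k+1}\ge1-\theta-\rho\ \text{ if }\mu=1,\qquad v_{k+1}<\theta+\rho\ \text{ if }\mu=-1 .
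\end{equation}
Let $\lambda=\mu\eta$. Put $y=v_{k+2}-\rho$ if $\eta=\Delta=1$, and $y=v_{k+2}$ otherwise. Define
\[x_k=v_k+\lambda\rho,\qquad x_{k+1}=v_{k+1}+\mu(\theta+\rho-1),\qquad x_{k+2}=y+\lambda(2\theta-1).\]
By Lemma~\ref{lem:pinch} and \eqref{eq:mu}, $x_k$ and $x_{k+1}$ lie in $X$. So does $x_{k+2}$. For this we need $y\ge1-2\theta$ if $\lambda=1$ and $y<2\theta$ if $\lambda=-1$. We check this using $\beta(1-2\theta)=\Delta-\eta(\theta+\rho)$.
\begin{itemize}
\item $\Delta=1$, $\eta=1$. Here $\lambda=1$ and $1-2\theta<\rho$. We have $y\ge\theta-\rho$, and $\beta(\theta-\rho)-\beta(1-2\theta)=g-2+2\theta+\rho>0$.
\item $\Delta=1$, $\eta=-1$. Here $\lambda=-1$, and $v_k$ tends to $g/(\beta-1)$. This is less than $2g/(\beta+1)=2\theta$, because $\beta>3$.
\item $\Delta=2$, $\eta=1$, $g=1$. Here $\lambda=\mu$ and we use \eqref{eq:mu}. If $\lambda=1$, then $\beta y\ge1+v_{k+1}\ge\beta(1-2\theta)$. If $\lambda=-1$, then $\beta y\le2+v_{k+1}<2+2\theta=2\beta\theta$.
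\item $\Delta=2$, with $\eta=1$, $g\ge2$ or with $\eta=-1$, $g\ge3$. Here $\theta=g/(2g+2+s)>1/3$, so $y\in J$ suffices.
\end{itemize}
By \eqref{eq:g}, $\tau x_{k+2}=x_{k+1}$ and $\tau x_{k+1}=x_k$.

Put $z_{k+2}=y+\lambda\theta$. Give $z_{k+3}$ the digit $g$ if $\mu=1$ and the digit $g+1$ if $\mu=-1$, and continue with the digit $g$. Then $z_j\in J$ for $j\ge k+3$ by \eqref{eq:J}; for $\eta=\Delta=1$, note that $z_{k+2}\in[\theta,1-\rho)$. So $\zz$ is a pinch, and at level $k+2$ its companions pass through $x_{k+2}$ and $y$.

The first companion leaves $\vv$ at level $k$ on side $\lambda\eta^k$. If $\eta=\Delta=1$, the second leaves at level $k+2$ on the opposite side. In the other cases it passes through $v_{k+2}$ and then through $z_{k+3}-\mu\theta$, whose digit is $0$ if $\mu=1$ and $2g+1$ if $\mu=-1$. Since $g\le d(v_{k+3})\le g+1$, it leaves at level $k+3$ on side $-\mu\eta^{k+3}=-\lambda\eta^k$.
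\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have not described the components of the interior when $\beta$ is pinched. By analogy with~\cite{ALT}, one may ask whether their closures are disks when the tile has no cut point.

For a Pisot unit of degree $d\ge4$, the set $X$ is identified with $\ZZ^{d-1}$, and one may look for an invariant cell complex in place of $K$. The reduction to geodesics in Proposition~\ref{prop:ident} does not depend on the dimension. Our separation arguments are planar, however, and recognizing balls would need other tools.

\appendix
\section{Details for the proof of Proposition~\ref{prop:ident}}\label{app}

We keep the addresses $\xx=\zz^0,\dots,\zz^M=\yy$ of that proof. All indices are assumed to be large.

\medskip\noindent\textbf{Types II and III.}
We first show that carries with $|e_k|\le2$ for all large $k$ satisfy $|e_k|\le1$ for all large $k$. Suppose that $e_{k-1}=2$; the case $-2$ is symmetric. By \eqref{eq:A}, $\sigma e_k-re_{k+1}>1$.

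\emph{Case $c=-1$.} Here $b=1$, $\sigma\le1/4$ and $\rho<1/2$, so $e_{k+1}=2$. Thus $e_{j-1}=2$ for all $j\ge k$ with the parity of $k$. For these $j$, the value of \eqref{eq:B} is $2a-2+e_{j-2}-e_j\le a$. As the carries are bounded, we get $a=2$, and this value is eventually $2$. So some $v\in X$ has $d(v)=d(\tau^2v)=2$. But $d(v)=2$ implies $\tau v<s$ and $\tau^2v<1-\rho<2\rho$, a contradiction.

\emph{Case $c=1$.} Here $2\sigma<1$ and $2\rho-\sigma<1$, so $e_{k+1}<0\le e_k$. The same rule at the next index excludes $e_k=2$. Hence a carry $2$ is followed by $(1,-2)$, or by $(0,-2)$ if $\beta<2$, or by $(1,-1)$ if $\sigma+\rho>1$. The last condition holds only for $(a,b)=(1,0)$.
\begin{itemize}
\item $b=-1$. The carries continue as $2,f_0,-2,-f_1,2,f_2,\dots$ with $f_i\in\{0,1\}$. By \eqref{eq:B}, $f_i+2a-2-f_{i+1}\le a-1$. As $a\ge2$, the sequence $(f_i)$ is strictly increasing, which is absurd.
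\item $b=0$, $a\ge2$. The carries continue as $2,1,-2,-1$, which gives $a+1>\lfloor\beta\rfloor$ in \eqref{eq:B}.
\item $b=0$, $a=1$. Now \eqref{eq:B} says that $|e_{j-2}+e_{j-1}+e_{j+1}|\le1$. So a carry $2$ begins the word $2,1,-1,-2$ or the word $2,0,-2,-1$. In either case the word $2,1,-1,-2$ occurs, up to sign. It is followed by $-1,1$ or by $0,2,1,-1$. The first choice gives $-2$ in \eqref{eq:B}. The second gives the values $-1,1$ at consecutive levels. Since $\eta=-1$, one of the two addresses then has two consecutive digits $1$. This is impossible, because $\beta-1<\rho$.
\end{itemize}

Adjacent vertices have positions that differ by at most $1$ in each coordinate. Applying the above to $(\zz^0,\zz^i)$ for $i=2,\dots,M$ in turn, we find that the carries of $(\xx,\yy)$ are eventually $0$ or $\pm1$. So $x_k$ and $y_k$ are corners of a unit square. They lie on a common face unless they span a diagonal that is crossed by an edge. It remains to show that $y_k=x_k\oplus(s-\rho)$ implies $x_k<\rho$, and that in type III $y_k=x_k\oplus(s+\rho)$ implies $x_k<1-\rho$.

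If $y_k=x_k\oplus(s\pm\rho)$, then $\delta=y_{k+1}-x_{k+1}$ lies in $1\pm\rho^2+\rho\ZZ$, is less than $1$, and has its position in $\{0,\pm1\}^2$. For the sign $+$ in type III this forces $\delta=1+\rho^2-\rho$. Then $x_{k+1}<\rho-\rho^2$ and $x_k<1-\rho$. For the sign $-$, either $\delta=1-\rho^2$, which gives $x_k<\rho$, or we are in type III and $\delta=1-s-\rho$. In the latter case $\{x_{k+1},y_{k+1}\}=[y_{k+1};s+\rho]$ is an edge, by the result for the sign $+$. So its image $[x_k;s-\rho]$ is an edge, and $x_k<\rho$. This proves (a).

\medskip\noindent\textbf{Type IV.}
Let $\uu,\vv,\ww$ be three consecutive $\zz^i$, and consider the \emph{corner} $\{u_k-v_k,\,w_k-v_k\}$. No edge of the geodesic is collapsed by $\tau$. So Table~\ref{tab} gives the possible entries, the range of $v_k$ that each requires, and its successor at level $k-1$:
\[\begin{array}{c|c|c||c|c|c}
\text{entry}&\text{range}&\text{successor}&\text{entry}&\text{range}&\text{successor}\\\hline
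\theta&[0,1-\theta)&-\theta\text{ or }1-\theta&-\theta&[\theta,1)&\theta\text{ or }\theta-1\\
1-\theta&[0,\theta)&\rho-1&\theta-1&[1-\theta,1)&1-\rho\\
\rho-1&[1-\rho,1-\theta)&-t&1-\rho&[0,t)&t\\
-t&[t,\rho)&-\theta&t&[0,\theta)&\theta
\end{array}\]
Recall that $t<\theta<1/2$. The two entries of a corner are distinct, and their ranges must meet. If all corners are eventually $\{\theta,-\theta\}$, then (b) holds. Otherwise $t$ or $-t$ occurs infinitely often in some corner.

The pairs $\{-t,\theta\}$ and $\{-t,\theta-1\}$ do not occur, since $u_k$ and $w_k$ would form the edge $[v_k-t;\rho]$. The pair $\{-t,1-\theta\}$ leads to one of these in two steps. The pair $\{-t,t\}$ comes from $\{1-\theta,\theta-1\}$, whose ranges are disjoint. So the partner of $-t$ is $-\theta$ or $\rho-1$, and in the second case the next pair is $\{-t,-\theta\}$.

The pair $\{1-\rho,t\}$ comes from $\{\theta-1,1-\rho\}$, whose ranges are disjoint. So the partner of $1-\rho$ is $\theta$ or $1-\theta$. Hence the partner of $t$ is $1-\theta$ or $\rho-1$, and it becomes $-t$ within two steps.

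Thus $\{-t,-\theta\}$ occurs at arbitrarily large levels. From there the evolution is forced:
\[\{-t,-\theta\}\to\{-\theta,\theta-1\}\to\{\theta,1-\rho\}\to\{1-\theta,t\}\to\{\rho-1,\theta\}\to\{-t,-\theta\}.\]
The first step holds because $v_k\in[\theta,\rho)$ implies $\tau v_k\ge1-\theta$. The others follow from the ranges and the excluded pairs. So the corner follows this cycle at all large levels.

In each of the five pairs, the two edges are consecutive around $v_k$. For the first and third, $v_k$ has only one edge to the preceding line. For the second, $v_k\ge1-\theta$ has no edge to the next line. For the last two, the directions are consecutive in the triangular lattice, which contains $K$. Hence $u_k$ and $w_k$ lie on a common face, and (a) holds if $M=2$.

Suppose that $M\ge3$. Both entries of a corner leave $\{\pm\theta\}$ during the cycle, so a neighboring corner follows the cycle too. At a level where their common edge is $\{z,z+t\}$, the geodesic contains the path
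\[z+1-\theta,\quad z,\quad z+t,\quad z+t-\theta .\]
Its ends have the common neighbor $z+1-2\theta$, a contradiction. \qed

\end{document}
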